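\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\supp}{supp}
\def\Im{{\rm Im}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}

\title{Extremal problems for indeterminate moment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be the convex set of solutions to an arbitrary indeterminate Hamburger moment problem. We show that the solution of maximal Shannon entropy has density $e^{-F}$, where $F$ is a transcendental entire function of minimal exponential type and of the same order as the Nevanlinna functions. Although its density is positive and analytic, this solution is an extreme point of $V$, and the polynomials are dense in its $L^p$-space for $1\le p<2$. We also treat the Chebyshev--Markov problem of maximizing $\int h\,d\mu$ over $V$, for any upper semicontinuous $h$ of polynomial growth. The maximizer is unique and has the same density property, unless the sharp bound is given by a polynomial majorant of $h$. Both results follow from a theorem about the domains of the Jacobi operator and of its self-adjoint extensions.
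\end{abstract}

\section{Introduction}

Throughout the paper $(s_n)_{n\ge0}$ is an indeterminate Hamburger moment sequence with $s_0=1$. Thus the convex set $V$ of positive measures $\mu$ on $\R$ satisfying
$$
s_n=\int x^n\,d\mu(x),\quad n\ge 0,
$$
has more than one element. For a polynomial $P$ we write $L(P)$ for the common value of $\int P\,d\mu$, $\mu\in V$. Our notation is that of \cite{B:S} and \cite{Sch}, and the classical facts used below can also be found in \cite{Ak} and \cite{S}.

Let $p_n$ be the orthonormal polynomials and $q_n$ the polynomials of the second kind. The recurrence relation of the $p_n$ defines a Jacobi matrix $J$, acting on the space $\mathcal F\subset\ell^2$ of finitely supported sequences. Its closure is the Jacobi operator $(T,D(T))$. It has deficiency indices $(1,1)$, and its self-adjoint extensions are denoted $T_t$, $t\in\R^*:=\R\cup\{\infty\}$. The sequences $\mathfrak p_z=(p_n(z))$ and $\mathfrak q_z=(q_n(z))$ belong to $\ell^2$ for all $z\in\C$, and the Nevanlinna functions are
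\begin{align*}
A(z)&=z\sum_{k\ge0} q_k(z)q_k(0), & B(z)&=-1+z\sum_{k\ge0} p_k(z)q_k(0),\\
C(z)&=1+z\sum_{k\ge0} q_k(z)p_k(0), & D(z)&=z\sum_{k\ge0} p_k(z)p_k(0).
\end{align*}
They satisfy $AD-BC=1$. We put $B_t=B+tD$ for $t\in\R$ and $B_\infty=D$. The zeros of $B_t$ are real and form the spectrum of $T_t$. All these functions, as well as $\|\mathfrak p_z\|$, are of minimal exponential type by a theorem of M.~Riesz. They have a common order $\rho\in[0,1]$, called the order of the moment problem, see \cite{B:P}.

The set $V$ is weakly compact. By Naimark's theorem, $\mu\in V$ is an extreme point if and only if the polynomials are dense in $L^1(\mu)$. By Riesz's theorem they are dense in $L^2(\mu)$ only for the N-extremal solutions, which are discrete and supported by the zero sets of the $B_t$. Indeterminate measures with density in $L^p$ for all $p<2$, but not for $p=2$, were given in \cite{B:C}.

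Nevanlinna's parametrization lists the elements of $V$, but it does not tell which of them is best for a given purpose. We study the two classical ways of selecting a solution.

The first is to maximize the Shannon entropy
$$
H(\mu)=-\int f\log f\,dx,\quad d\mu=f\,dx,
$$
where $H(\mu)=-\infty$ if $\mu$ has no density. When finitely many moments are prescribed, a maximizer has the form $e^{-P}$ with $P$ a polynomial. This is the basis of a widely used method of reconstruction, see \cite{M:P}. Existence, uniqueness and convergence results for infinitely many moments belong to the theory developed in \cite{Cs}, \cite{B:L}, \cite{F:T}. Berg \cite{B} recently proved that $V$ contains an infinite family of analytic densities of finite entropy. Gabardo \cite{Ga} maximized a logarithmic integral instead of $H$, which leads to densities such as $1/(\pi(B^2+D^2))$. As far as we know, the maximizer of $H$ has not been identified for any indeterminate problem.

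The second is the problem of Chebyshev and Markov: maximize $\int h\,d\mu$ for a given function $h$. M.~Riesz \cite{Ri} expressed the maximum through polynomial majorants of $h$, see also \cite{K:P}. The maximizer is known for special functions, such as the indicator function of a point or a half-line, where it is N-extremal, see \cite{Ak}. For finitely many moments there is an extensive theory under Chebyshev system assumptions on $h$, see \cite{K:N}. We make no assumption of this kind.

Section 2 contains the proof of Theorem~\ref{thm:key}, on which the other results depend. The Chebyshev--Markov problem is treated in Section 3. The entropy problem is treated in Section 4, where we also allow a prior density and discuss the Stieltjes case. The estimates involving the Nevanlinna functions are collected in Section 5.

To state the results we need the space $\mathcal E$ of entire functions
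$$
F_c(z)=\sum_{n=0}^\infty c_np_n(z),\quad c\in\ell^2.
$$
The series converges locally uniformly in $\C$ and in $L^2(\mu)$ for every $\mu\in V$, and
\begin{equation}\label{eq:norm}
|F_c(z)|\le\|c\|\,\|\mathfrak p_z\|,\qquad \int|F_c|^2\,d\mu=\|c\|^2 .
\end{equation}
In particular, $F_c$ is a polynomial only if $c\in\mathcal F$. With $G^*(z)=\overline{G(\overline z)}$ we define
$$
\mathcal G:=\{GG^*-R\mid G\in\mathcal E,\ R\in\R[z]\}.
$$
The functions in $\mathcal G$ are real on $\R$ and of minimal exponential type. By \eqref{eq:norm} the integral of $F\in\mathcal G$ is the same for all $\mu\in V$, and we denote it $L(F)$.

Our first result identifies the solution of maximal entropy.

\begin{thm}\label{thm:entropy}
There is exactly one $F\in\mathcal G$ such that $g=e^{-F}$ is the density of a measure in $V$. This measure is the unique maximizer of $H$ in $V$, and its entropy is $L(F)$. Furthermore:
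\begin{enumerate}
\item[(i)] $F$ is transcendental and $\displaystyle\int\frac{\log g(x)}{1+x^2}\,dx=-\infty$.
\item[(ii)] The polynomials are dense in $L^p(g\,dx)$ for $1\le p<2$. In particular, the solution of maximal entropy is an extreme point of $V$.
\end{enumerate}
\end{thm}

This is in sharp contrast to the case of finitely many moments, where the extreme points are finitely atomic and $e^{-P}$ is never one of them. By (i), a density satisfying Krein's condition for indeterminacy is never the solution of maximal entropy. The range of $p$ in (ii) is optimal by Riesz's theorem.

We say that $h:\R\to\R$ has polynomial growth if $|h(x)|\le\kappa(1+x^2)^N$ for some $\kappa,N$.

\begin{thm}\label{thm:CM}
Let $h$ be upper semicontinuous and of polynomial growth. Then $M(h):=\max_{\mu\in V}\int h\,d\mu$ exists, and there is $F\in\mathcal G$ with
$$
F\ge h\ \text{ on }\R,\qquad L(F)=M(h).
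$$
For any such $F$ the maximizers are the measures $\mu\in V$ with $F=h$ on $\supp\mu$. If $F$ is not a polynomial, then there is only one maximizer $\mu$, and the polynomials are dense in $L^p(\mu)$ for $1\le p<2$.
\end{thm}

So there can be several maximizers only if the sharp bound already follows from finitely many moments. For bounded $h$ the exception is easily described.

\begin{cor}\label{thm:bounded}
\begin{enumerate}
\item[(i)] If $h$ is bounded and upper semicontinuous and $M(h)<\sup h$, then the maximizer is unique.
\item[(ii)] Let $K\subset\R$ be closed and non-empty. Either some solution is carried by $K$, or exactly one solution gives maximal mass to $K$. In the second case this solution is discrete.
\item[(iii)] Let $\mathbf h:\R\to\R^m$ be bounded and continuous, and let $\Delta=\{\int\mathbf h\,d\mu\mid\mu\in V\}$. A boundary point of $\Delta$ lying in the interior of the convex hull of $\mathbf h(\R)$ comes from exactly one $\mu\in V$.
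\end{enumerate}
\end{cor}

For $\mathbf h(x)=1/(x-z)\in\C=\R^2$ the set $\Delta$ is the Weyl disc, and (iii) is the classical uniqueness statement for points of the Weyl circle.

In both problems the growth of $F$ is governed by one of the functions $B_t$. We say that $z\to\infty$ non-tangentially if $|\Im z|\ge\delta|z|$ for some fixed $\delta>0$, and we write $\log^+y=\log\max(y,1)$.

\begin{thm}\label{thm:growth}
Let $F$ be the function of Theorem~\ref{thm:entropy}, or a transcendental function as in Theorem~\ref{thm:CM}. There exist $t\in\R^*$, $\beta>0$ and an integer $m\ge1$ such that
$$
F(z)=(\beta+o(1))\,z^{-2m}B_t(z)^2
$$
as $z\to\infty$ non-tangentially. On the real axis we have
$$
\limsup_{|x|\to\infty}\frac{\log^+\log^+F(x)}{\log|x|}=\rho .
$$
\end{thm}

For example, if $0<\sigma<\rho$, then the density of maximal entropy is smaller than $\exp(-\exp|x|^\sigma)$ at points arbitrarily far from the origin.

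The common source of these theorems is the following result. It says that a transcendental function in $\mathcal E$ can be small with respect to a solution only in a very special situation.

\begin{thm}\label{thm:key}
Let $c\in\ell^2\setminus\mathcal F$ and $\mu\in V$, and assume that for some integer $N\ge0$
\begin{equation}\label{eq:small}
\int\exp\left(\frac{|F_c(x)|}{(1+x^2)^N}\right)d\mu(x)<\infty .
\end{equation}
\begin{enumerate}
\item[(i)] The polynomials are dense in $L^p(\mu)$ for $1\le p<2$.
\item[(ii)] There exist $j\ge0$ and $t\in\R^*$ such that $c\in D(T^j)$ and $T^jc\in D(T_t)\setminus D(T)$.
\item[(iii)] With these $j$ and $t$, the quotient $z^{j+1}F_c(z)/B_t(z)$ has a finite non-zero limit as $z\to\infty$ non-tangentially.
\end{enumerate}
\end{thm}

Below, $\kappa$ denotes positive constants which may change from line to line.

\section{Preliminaries and proof of Theorem~\ref{thm:key}}

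We use the following facts, see \cite{B:S} and \cite[Chapter 6]{Sch}. The adjoint $T^*$ is given by the matrix $J$ on $\{c\in\ell^2\mid Jc\in\ell^2\}$. We have $T^*\mathfrak p_0=0$ and $T^*\mathfrak q_0=e_0=(1,0,0,\ldots)$. The operator $T_t$ is the restriction of $T^*$ to
\begin{equation}\label{eq:dom}
D(T_t)=D(T)\oplus\C v_t,\qquad v_t=\mathfrak q_0+t\mathfrak p_0\ \ (t\in\R),\quad v_\infty=\mathfrak p_0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:mult}
F_{Tc}(z)=zF_c(z),\quad c\in D(T).
\end{equation}
Finally, since the problem is indeterminate, the polynomials are not dense in $L^2((1+x^2)\mu)$ for any $\mu\in V$.

We call a measure $\nu$ on $\R$ \emph{annihilating} if all its moments exist and vanish. Applying this to $(P(x)-P(z))/(x-z)$, we get for every polynomial $P$
\begin{equation}\label{eq:cauchy}
P(z)\widehat\nu(z)=\int\frac{P(x)}{x-z}\,d\nu(x),\quad\text{where }\ \widehat\nu(z):=\int\frac{d\nu(x)}{x-z},\quad z\notin\R .
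\end{equation}
We need de Branges's solution of Bernstein's approximation problem, see \cite{Br}, \cite[Section VI.F]{Ko} or \cite{Bo:So}.

\begin{thm}[de Branges]\label{thm:dB}
Let $W\ge1$ be continuous on $\R$, with $x^n/W(x)\to0$ as $|x|\to\infty$ for all $n$. Assume that there is a non-zero annihilating measure $\nu$ with $\int W\,d|\nu|<\infty$. Then there is a real entire function $\Gamma$ of minimal exponential type, whose zeros are real and simple and form an infinite set $\Lambda$, such that
$$
\sum_{\la\in\Lambda}\frac{W(\la)}{|\Gamma'(\la)|}<\infty,\qquad
\sum_{\la\in\Lambda}\frac{\la^n}{\Gamma'(\la)}=0,\quad n\ge0 .
$$
\end{thm}

In the next proof, the use of an extreme annihilating measure goes back to de Branges, and the passage from $L^p$ to a weight is in the spirit of Bakan \cite{Ba}.

\begin{prop}\label{thm:dense}
Let $\sigma$ be a positive measure with moments of all orders, and let $1\le p<\infty$. Let $G$ be a transcendental entire function such that
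\begin{enumerate}
\item[(a)] $\int\exp\big(|G(x)|(1+x^2)^{-N}\big)\,d\sigma(x)<\infty$ for some integer $N\ge0$;
\item[(b)] for each $k\ge0$ there is a sequence of polynomials converging to $z^kG(z)$ both locally uniformly in $\C$ and in $L^p(\sigma)$.
\end{enumerate}
Then the polynomials are dense in $L^p(\sigma)$.
\end{prop}

\begin{proof}
Assume the contrary. Then there is a non-zero real $f$ in the dual of $L^p(\sigma)$ such that $f\sigma$ is annihilating.

By (b) we can choose polynomials $R_{k,n}$, $k\ge0$, $n\ge1$, such that $R_{k,n}-z^kG$ is at most $2^{-k}4^{-n}$ both in the norm of $L^p(\sigma)$ and in modulus on $|z|\le k+n$. Put $\varepsilon_n=1/(n!\,(1+\|x^n\|_{L^p(\sigma)}))$ and
$$
W(x)=\exp\left(\frac{|G(x)|}{p(1+x^2)^N}\right)+\sum_{n\ge0}\varepsilon_n|x|^n+\sum_{k\ge0,\,n\ge1}2^n|R_{k,n}(x)-x^kG(x)| .
$$
Then $W\ge1$ is continuous, grows faster than any power and belongs to $L^p(\sigma)$. Hence $\int W|f|\,d\sigma<\infty$, and Theorem~\ref{thm:dB} provides $\Gamma$ and $\Lambda$. Since $\Gamma'$ is of minimal exponential type, we have $W(\la)\le\kappa|\Gamma'(\la)|\le\kappa e^{|\la|}$ on $\Lambda$. The first term of $W$ now gives
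\begin{equation}\label{eq:poly}
|G(\la)|\le\kappa(1+\la^2)^{N+1},\quad\la\in\Lambda .
\end{equation}

Let $\mathcal U$ be the set of real annihilating measures $\nu$ on $\Lambda$ with $\int W\,d|\nu|\le1$. The map $\nu\mapsto W\nu$ identifies $\mathcal U$ with a convex subset of the unit ball of $\ell^1(\Lambda)$. This subset is weak$^*$ closed, because $\la^n/W(\la)\to0$, and it contains a non-zero element by Theorem~\ref{thm:dB}. By the Krein--Milman theorem $\mathcal U$ has an extreme point $\nu\ne0$, and then $\int W\,d|\nu|=1$. A non-zero annihilating measure cannot have finite support, so $\supp\nu$ is unbounded. We claim:
\begin{equation}\label{eq:claim}
\text{if $\varphi$ is bounded on $\Lambda$ and $\varphi\nu$ is annihilating, then $\varphi$ is constant on $\supp\nu$.}
\end{equation}
As $\nu$ is real, we may assume that $\varphi$ is real. After subtracting a constant and scaling, we may also assume that $\int\varphi W\,d|\nu|=0$ and $|\varphi|\le1$. Then $(1\pm\varphi)\nu\in\mathcal U$, and hence $\varphi\nu=0$. This proves \eqref{eq:claim}.

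For an entire function $\Phi$, let $S\Phi$ be its Taylor polynomial of degree $2N+2$ at $i$, and define the entire function
$$
X\Phi(z)=\frac{\Phi(z)-S\Phi(z)}{(z-i)^{2N+3}} .
$$
Put $\psi=XG$. Since $|R_{k,n}-x^kG|\le2^{-n}W$ on $\R$, we have $R_{k,n}\to z^kG$ in $L^1(|\nu|)$ as well as locally uniformly. The Taylor coefficients at $i$ converge, and $|x-i|\ge1$ on $\R$. Therefore the polynomials $XR_{k,n}$ converge to $X(z^kG)$ in the same two senses, and $\int X(z^kG)\,d\nu=0$. The difference $X(z^kG)-z^k\psi$ is a polynomial, so $\psi\nu$ is annihilating.

By \eqref{eq:poly} we have $\psi(\la)\to0$ as $|\la|\to\infty$ in $\Lambda$. It follows from \eqref{eq:claim} that $\psi=0$ on $\supp\nu$. Inserting $P=XR_{0,n}$ in \eqref{eq:cauchy} and letting $n\to\infty$, we obtain
$$
\psi(z)\widehat\nu(z)=\int\frac{\psi(x)}{x-z}\,d\nu(x)=0,\quad z\notin\R .
$$
Since $\nu\neq0$, the function $\widehat\nu$ is non-zero on some open set. Hence $\psi\equiv0$ and $G=SG$ is a polynomial, which is a contradiction.
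\end{proof}

For $y\in D(T_t)$ let $\gamma(y)$ be the coefficient of $v_t$ in the decomposition \eqref{eq:dom}. The functional $\gamma$ is continuous in the graph norm, because its kernel $D(T)$ is closed in this norm.

\begin{lem}\label{thm:boundary}
Let $t\in\R^*$. For $y\in D(T_t)$ we have
\begin{equation}\label{eq:boundary}
zF_y(z)-F_{T_ty}(z)=\gamma(y)B_t(z),\quad z\in\C .
\end{equation}
For every $u\in\ell^2$ we have $F_u(z)/B_t(z)\to0$ as $z\to\infty$ non-tangentially.
\end{lem}

\begin{proof}
For $y\in D(T)$, formula \eqref{eq:boundary} is \eqref{eq:mult}. For $y=v_t$ it follows from $zF_{\mathfrak q_0}(z)=B(z)+1$ and $zF_{\mathfrak p_0}(z)=D(z)$.

For $z\notin\R$ we apply \eqref{eq:boundary} to $y=(T_t-zI)^{-1}u$ and find
$$
F_u(z)/B_t(z)=-\gamma\big((T_t-zI)^{-1}u\big).
$$
If $|\Im z|\ge\delta|z|$, then $|x|/|x-z|\le1/\delta$ for all $x\in\R$. By the spectral theorem and dominated convergence, $(T_t-zI)^{-1}u\to0$ in the graph norm as $z\to\infty$ in this sector.
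\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:key}.} Put $G=F_c$.

{\it Proof of (i):} The partial sums $Q_n$ of the series for $G$ converge locally uniformly and in $L^2(\mu)$. If $1/p=1/2+1/r$ with $r<\infty$, then
$$
\|x^k(Q_n-G)\|_{L^p(\mu)}\le\|x^k\|_{L^r(\mu)}\|Q_n-G\|_{L^2(\mu)}\to0 .
$$
So Proposition~\ref{thm:dense} applies with $\sigma=\mu$.

{\it Proof of (ii):} Let $\sigma=(1+x^2)\mu$. By \eqref{eq:small} and the Cauchy--Schwarz inequality, condition (a) of Proposition~\ref{thm:dense} holds for $\sigma$, with $N+1$ in place of $N$. By \eqref{eq:norm} and \eqref{eq:mult},
$$
\int|F_y|^2\,d\sigma=\|y\|^2+\|Ty\|^2,\quad y\in D(T).
$$
As $\mathcal F$ is a core for $T$, every $F_y$ with $y\in D(T)$ is a limit of polynomials, locally uniformly and in $L^2(\sigma)$. If $c$ belonged to $D(T^k)$ for all $k$, this would apply to each $z^kG=F_{T^kc}$. Proposition~\ref{thm:dense} would then make the polynomials dense in $L^2(\sigma)$, which they are not.

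Hence there is a largest $j\ge0$ with $c\in D(T^j)$. Put $d=T^jc$, so that $d\notin D(T)$ and $F_d=z^jG$. Condition \eqref{eq:small} and the existence of all moments imply that $xF_d\in L^2(\mu)$. The recurrence relation gives
$$
(Jd)_n=\int xF_d(x)p_n(x)\,d\mu(x),
$$
so $Jd\in\ell^2$ by Bessel's inequality. Thus $d\in D(T^*)$, and
$$
\langle T^*d,d\rangle=\int x|F_d(x)|^2\,d\mu(x)\in\R .
$$
It follows that the restriction of $T^*$ to $D(T)\oplus\C d$ is symmetric. It is a one-dimensional extension of a closed operator with deficiency indices $(1,1)$, so it is self-adjoint and equal to some $T_t$.

{\it Proof of (iii):} By \eqref{eq:boundary} we have $z^{j+1}G(z)=\gamma(d)B_t(z)+F_{T_td}(z)$, where $\gamma(d)\ne0$. The last term is $o(B_t(z))$ by Lemma~\ref{thm:boundary}. $\quad\square$

\section{The Chebyshev--Markov problem}

In both extremal problems we pass to the limit in a sequence of polynomials by factorizing them. Factorizations of this kind in de Branges spaces were used for one-sided approximation by Holt and Vaaler \cite{H:V}.

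\begin{lem}\label{thm:compact}
Let $R$ and $P_n$ be real polynomials such that $P_n+R\ge0$ on $\R$ and $(L(P_n))$ is bounded. Then a subsequence of $(P_n)$ converges pointwise to a function $F=GG^*-R$ with $G\in\mathcal E$, and $L(F)\le\limsup L(P_n)$.
\end{lem}

\begin{proof}
A non-negative polynomial is the squared modulus of a complex polynomial. So $P_n+R=|F_{c^{(n)}}|^2$ on $\R$ for some $c^{(n)}\in\mathcal F$, and $\|c^{(n)}\|^2=L(P_n)+L(R)$ is bounded. Let $c$ be the weak limit of a subsequence, and put $G=F_c$. Along this subsequence,
$$
F_{c^{(n)}}(z)=\langle c^{(n)},\mathfrak p_{\overline z}\rangle\to G(z).
$$
Finally, $L(F)=\|c\|^2-L(R)\le\limsup L(P_n)$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:CM}.} For a continuous function $u$ of polynomial growth, the map $\mu\mapsto\int u\,d\mu$ is continuous on $V$. The theorem of M.~Riesz \cite{Ri}, see also \cite[Section 1]{K:P}, states that
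$$
\max_{\mu\in V}\int u\,d\mu=\inf\{L(P)\mid P\in\R[x],\ P\ge u\}.
$$
Let $I=\inf\{L(P)\mid P\in\R[x],\ P\ge h\}$, so that $\int h\,d\mu\le I$ on $V$. Choose continuous functions $u_k$ of polynomial growth decreasing to $h$. The sets $\{\mu\in V\mid\int u_k\,d\mu\ge I\}$ are compact, non-empty and decreasing. A measure in their intersection satisfies $\int h\,d\mu\ge I$ by monotone convergence. Hence $M(h)$ exists and equals $I$.

Take polynomials $P_n\ge h$ with $L(P_n)\to M(h)$, and a polynomial $R\ge-h$. Lemma~\ref{thm:compact} gives $F\in\mathcal G$ with $F\ge h$ and $L(F)\le M(h)$. Integrating $F\ge h$ against a maximizer shows that $L(F)=M(h)$.

Now let $F=GG^*-R$ be any function in $\mathcal G$ with these two properties. For $\mu\in V$ we have
$$
M(h)-\int h\,d\mu=\int(F-h)\,d\mu .
$$
The function $F-h$ is non-negative and lower semicontinuous, so its zero set is closed. Therefore $\mu$ is a maximizer if and only if $F=h$ on $\supp\mu$.

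Suppose that $F$ is transcendental, and let $\mu$ be any maximizer. Then $G$ is transcendental, and $|G|^2=h+R$ on $\supp\mu$, so \eqref{eq:small} holds. By Theorem~\ref{thm:key} the polynomials are dense in $L^p(\mu)$ for $1\le p<2$, and $\mu$ is an extreme point of $V$. The maximizers thus form a convex set consisting of extreme points, and such a set has only one element. $\quad\square$

\medskip
\noindent{\it Proof of Corollary~\ref{thm:bounded}.} (i) Every $\mu\in V$ has unbounded support, since compactly supported measures are determinate. If the function $F$ of Theorem~\ref{thm:CM} were a polynomial, it would be bounded on an unbounded set, hence constant. This would give $M(h)=F\ge\sup h$. So $F$ is transcendental and the maximizer is unique.

(ii) Let $h$ be the indicator function of $K$. If no solution is carried by $K$, then $M(h)<1=\sup h$ and (i) applies. The maximizer is supported by the zeros of the non-zero entire function $F(F-1)$.

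(iii) Let $y$ be the boundary point, and let $l\ne0$ be a linear functional whose maximum over $\Delta$ is attained at $y$. Then $M(l\circ\mathbf h)=l(y)<\sup l\circ\mathbf h$, and (i) applies to $l\circ\mathbf h$. $\quad\square$

\begin{rem}{\rm The exception in Theorem~\ref{thm:CM} does occur. If $K$ is the union of the supports of two N-extremal solutions and $h(x)=-{\rm dist}(x,K)$, then both solutions are maximizers, and $F=0$.

The growth assumption cannot be dropped either. If $G\in\mathcal E$ is transcendental and $h=|G|^2$, then every $\mu\in V$ is a maximizer by \eqref{eq:norm}. Yet $h$ has no polynomial majorant, since a transcendental function of minimal exponential type is not polynomially bounded on $\R$.}
\end{rem}

\section{The solution of maximal entropy}

We prove a more general result, in which Lebesgue measure is replaced by a prior
\begin{equation}\label{eq:prior}
w(x)=|x|^\alpha e^{U(x)},\qquad\alpha\ge0,\quad|U(x)|\le\kappa(1+x^2)^N,
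\end{equation}
where $U$ is a Borel function and $N\ge1$ is an integer. For $\mu\in V$ put
$$
H_w(\mu)=-\int f\log(f/w)\,dx\quad\text{if }d\mu=f\,dx,
$$
and $H_w(\mu)=-\infty$ if $\mu$ has no density. The integral is well defined in $[-\infty,\infty)$. Indeed, $-f\log f\le\sqrt f$, and $\sqrt f$ is integrable because $s_2<\infty$.

\begin{thm}\label{thm:prior}
There is exactly one $F\in\mathcal G$ such that $g=we^{-F}$ is the density of a measure in $V$. This measure is the unique maximizer of $H_w$, and the maximum is $L(F)$. One can write $F=GG^*-R$ with $G=F_c\in\mathcal E$ and $R\in\R[z]$ so that \eqref{eq:small} holds for $d\mu=g\,dx$. Consequently, either $F$ is a polynomial, or the polynomials are dense in $L^p(g\,dx)$ for $1\le p<2$.
\end{thm}

\begin{proof}
For real polynomials $P$ we consider the dual functional
$$
\Psi(P)=L(P)+\int we^{-P}\,dx,
$$
which is finite for $P=(1+x^2)^{N+1}$. Let $(P_n)$ be a sequence with $\Psi(P_n)<\infty$ and $\Psi(P_n)\to\inf\Psi$, and put $g_n=we^{-P_n}$.

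{\bf Step 1: A bound for the derivatives.} Let $f_*$ be the density from Lemma~\ref{thm:fstar}. By that lemma and \eqref{eq:prior}, $\log(f_*/w)$ is integrable with respect to $f_*\,dx$. The function $\theta(y)=y+e^{-y}-1$ satisfies $\theta(y)\ge\max(0,|y|-1)$, and
$$
\Psi(P)=1+H_w(f_*\,dx)+\int\theta\big(P+\log(f_*/w)\big)f_*\,dx .
$$
Hence $\inf\Psi$ is finite and $\int|P_n|f_*\,dx$ is bounded. In particular $(L(P_n))$ is bounded, and Lemma~\ref{thm:fstar} gives
\begin{equation}\label{eq:der}
|P_n'(x)|\le\kappa e^{|x|},\quad x\in\R,
\end{equation}
with $\kappa$ independent of $n$.

{\bf Step 2: Convergence to a solution.} We use a midpoint argument, as in \cite{Cs}. We have
$$
\frac12\int(\sqrt{g_n}-\sqrt{g_k})^2\,dx=\frac{\Psi(P_n)+\Psi(P_k)}2-\Psi\left(\frac{P_n+P_k}2\right),
$$
and the right-hand side tends to $0$ as $n,k\to\infty$. So $g_n$ converges in $L^1(\R)$ to some $g\ge0$.

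Let $Q$ be a real polynomial which is bounded below, and let $\tau>0$. Then
$$
\inf\Psi\le\Psi(P_n+\tau Q)=\Psi(P_n)+\tau L(Q)+\int(e^{-\tau Q}-1)g_n\,dx .
$$
Since $e^{-\tau Q}$ is bounded, letting $n\to\infty$ gives $\int\tau^{-1}(1-e^{-\tau Q})g\,dx\le L(Q)$. Letting $\tau$ decrease to $0$, we get by monotone convergence
$$
\int Qg\,dx\le L(Q).
$$
In particular $g$ has moments of all orders. For an arbitrary real polynomial $Q$ we apply this inequality to $\pm Q+\varepsilon x^{2k}$ with $2k>\deg Q$, and let $\varepsilon\to0$. The result is $\int Qg\,dx=L(Q)$. Thus $g\,dx\in V$.

{\bf Step 3: The form of $g$.} Fix $x\in\R$ and let $I=[x,x+e^{-|x|}]$. By \eqref{eq:der} we have $P_n\le P_n(x)+\kappa$ on $I$, and by \eqref{eq:prior} we have $\int_Iw\ge\exp(-\kappa(1+x^2)^N)$. Therefore
$$
\sup_k\int g_k\ \ge\ \int_Ig_n\ \ge\ \exp\big(-P_n(x)-\kappa(1+x^2)^N\big).
$$
So there is a polynomial $R=\kappa(1+x^2)^N$, independent of $n$, such that $P_n+R\ge0$ on $\R$. By Lemma~\ref{thm:compact} a subsequence of $(P_n)$ converges pointwise to a function $F=GG^*-R\in\mathcal G$. Hence $g=we^{-F}$ almost everywhere.

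{\bf Step 4: Maximality and uniqueness.} Let $F\in\mathcal G$ be any function such that $g=we^{-F}$ is the density of a solution. For $f\,dx\in V$ we have $\int Ff\,dx=L(F)$, and hence
$$
H_w(f\,dx)=L(F)-\int f\log(f/g)\,dx .
$$
The last integral is non-negative and vanishes only for $f=g$. So $g\,dx$ is the unique maximizer. This also shows that $F$ is unique.

{\bf Step 5: The condition \eqref{eq:small}.} From $F=\log w-\log g$ we get
$$
|G|^2=F+R\le\kappa(1+x^2)^N+\log^+(1/g).
$$
Using $\sqrt y\le(1+y)/2$, we find $|G|(1+x^2)^{-N}\le\kappa+\frac12\log^+(1/g)$. The integral in \eqref{eq:small} is therefore at most $e^\kappa\int(g+\sqrt g)\,dx<\infty$. If $F$ is transcendental, then so is $G$, and Theorem~\ref{thm:key} applies.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:entropy}.} Take $w=1$ in Theorem~\ref{thm:prior}. If $F$ were a polynomial, then the probability density $e^{-F}$ would have exponential moments and be determinate. So $F$ is transcendental, and (ii) follows.

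The integral in (i) is well defined in $[-\infty,\infty)$, since $\log^+g\le g$. If it were finite, then $\int|F|(1+x^2)^{-1}\,dx<\infty$, so $G/(x-i)^k\in L^2(\R)$ for some $k\geq1$. Subtract from $G$ its Taylor polynomial of degree $k-1$ at $i$, and divide by $(z-i)^k$. The result is an entire function of minimal exponential type in $L^2(\R)$, which is zero by the Paley--Wiener theorem. Then $F$ would be a polynomial. $\quad\square$

\medskip
The same phenomenon occurs on the half-line.

\begin{cor}\label{thm:Stieltjes}
Assume that the moment problem has more than one solution supported by $[0,\infty)$. Exactly one of these solutions has maximal entropy. Its density is $e^{-\Phi(x)}$, $x>0$, where $\Phi$ is a transcendental entire function, and the polynomials are dense in its $L^p$-space for $1\le p<2$.
\end{cor}

\begin{proof}
The map $x\mapsto x^2$ gives a bijection between the even solutions of the Hamburger problem $(s_0,0,s_1,0,\ldots)$ and the solutions on $[0,\infty)$ of the given problem. In particular, the former problem is indeterminate. A density $f$ on $(0,\infty)$ corresponds to $|x|f(x^2)$, and $H$ corresponds to $H_w$ with $w=|x|$.

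The maximizer $|x|e^{-F(x)}$ from Theorem~\ref{thm:prior} is even by uniqueness, so $F(x)=\Phi(x^2)$ with $\Phi$ entire. As before, $F$ is not a polynomial, because the problem would then be determinate. The density assertion follows by taking even parts of the approximating polynomials.
\end{proof}

\begin{rem}{\rm It is asserted in \cite{N:T} that the log-normal density $f$ has maximal entropy among the densities on $(0,\infty)$ with the same moments. Corollary~\ref{thm:Stieltjes} shows that this is not so, since $\log f$ is not entire. It can also be checked directly. For the standard log-normal density, the entropy of Stieltjes's solutions $f(x)(1+\varepsilon\sin(2\pi\log x))$ has derivative $2\pi e^{-2\pi^2}\neq0$ at $\varepsilon=0$.}
\end{rem}

We finally describe what the maximum entropy method produces in the limit. In the next statement the moment sequence may be determinate. The convergence argument is a standard one, cf. \cite{Cs}, \cite{B:L}, \cite{F:T}; what is new is the identification of the limit and the resulting criterion.

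\begin{cor}\label{thm:method}
Let $f_0$ be a probability density on $\R$ with moments of all orders and finite entropy. For $n\ge1$ let $\eta_n$ be the supremum of $H$ over the densities having the same moments as $f_0$ up to order $2n$, and let $f_n$ be such a density with $\eta_n-H(f_n)\to0$.

If $f_0$ is indeterminate, then $f_n$ converges in $L^1(\R)$ to the density $e^{-F}$ of Theorem~\ref{thm:entropy}. If $\log f_0$ does not agree almost everywhere with a transcendental entire function, then $f_0$ is determinate if and only if $\eta_n\to H(f_0)$.
\end{cor}

\begin{proof}
The $\eta_n$ are finite and decrease to a limit $\eta\ge H(f_0)$. For $k\ge n$, Pinsker's inequality gives
$$
\frac18\|f_n-f_k\|_1^2\le H\left(\frac{f_n+f_k}2\right)-\frac{H(f_n)+H(f_k)}2\le\eta_n-\frac{H(f_n)+H(f_k)}2 .
$$
So $f_n$ converges in $L^1(\R)$ to a density $f$. By uniform integrability $f$ has the same moments as $f_0$. Relative entropy with respect to the Gaussian is lower semicontinuous, and all these densities have the same second moment. Hence $H(f)\ge\eta$. Since every solution has entropy at most $\eta$, the density $f$ is a solution of maximal entropy.

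If $f_0$ is determinate, then $f=f_0$ and $\eta=H(f_0)$. Otherwise $f=e^{-F}$, and $H(f_0)<\eta$ unless $f_0=e^{-F}$.
\end{proof}

\section{Appendix}

We first prove the estimates used in Step 1 of the proof of Theorem~\ref{thm:prior}. For $\tau>0$ the constant parameter $i\tau$ in Nevanlinna's parametrization gives a solution $\mu^{(\tau)}\in V$ with
$$
\int\frac{d\mu^{(\tau)}(x)}{x-z}=-\frac{A(z)+i\tau C(z)}{B(z)+i\tau D(z)}\quad(\Im z>0),\qquad
d\mu^{(\tau)}=\frac{\tau\,dx}{\pi(B^2+\tau^2D^2)},
$$
see \cite{B:C} and \cite[Chapter 7]{Sch}. The finiteness of the entropy of these solutions is due to Berg \cite{B}.

\begin{lem}\label{thm:fstar}
The density $f_*=1/(\pi(B^2+D^2))$ of $\mu^{(1)}$ satisfies $|\log f_*(x)|\le\kappa(1+|x|)$. There is a constant $\kappa$ such that for all real polynomials $P$
$$
|P'(x)|\le\kappa e^{|x|}\int|P(y)|f_*(y)\,dy,\quad x\in\R .
$$
\end{lem}

\begin{proof}
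From $AD-BC=1$ we get $(A^2+C^2)^{-1}\le B^2+D^2$ on $\R$. The first assertion follows, because the four functions are of minimal exponential type.

The measure $\nu=\mu^{(2)}-\mu^{(1)}$ is annihilating, and $|\nu|\le\mu^{(1)}$. For $\Im z>0$ we have
$$
\widehat\nu(z)=\frac{i}{(B(z)+iD(z))(B(z)+2iD(z))}.
$$
Write $\|P\|_*=\int|P|f_*$. By \eqref{eq:cauchy} we get $|P(x+i)|\le\kappa e^{|x|}\|P\|_*$, and the same bound holds for $P(x-i)$ because $P$ is real.

In the strip $|y|\le1$ we have $|\cosh(x+iy)|\ge\cos(1)\cosh x$. The maximum principle, applied to $P(z)/\cosh z$, therefore gives $|P(x+iy)|\le\kappa e^{|x|}\|P\|_*$ in the whole strip. Cauchy's estimate for the derivative completes the proof.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:growth}.} In both cases we have seen that $F=GG^*-R$, where $G=F_c$ is transcendental and satisfies \eqref{eq:small} for some $\mu\in V$. By Theorem~\ref{thm:key} there are $m\ge1$, $t\in\R^*$ and $\gamma\ne0$ such that
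\begin{equation}\label{eq:asym}
G(z)=(\gamma+o(1))z^{-m}B_t(z)
\end{equation}
non-tangentially. Since $B_t$ is real, $G^*$ satisfies the same relation with $\overline\gamma$. Every polynomial is $o(B_t(z))$ by Lemma~\ref{thm:boundary}, so $R$ is negligible. The first assertion follows with $\beta=|\gamma|^2$.

Let $\rho'$ be the upper limit in the second assertion. It is unchanged if $F$ is replaced by $|G|$, so $\rho'\le\rho$ by \eqref{eq:norm}. Suppose that $\rho'<\sigma<\rho$. Then $0<\sigma<1$ and $|G(x)|\le\kappa\exp|x|^\sigma$ on $\R$. In the upper half-plane, the function
$$
G(z)\exp\left(-\frac{(-iz)^\sigma}{\cos(\pi\sigma/2)}\right)
$$
is of minimal exponential type and is bounded on the boundary. By the Phragm\'en--Lindel\"of principle it is bounded. Together with \eqref{eq:asym} this gives $\log|B_t(iy)|\le\kappa y^\sigma$ for large $y$.

The function $B_t$ is real, has only real zeros and is of order at most $1$. Hadamard's theorem therefore gives, for $y\ge1$,
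$$
|B_t(iy)|^2\ge\kappa\prod_{B_t(\la)=0,\ \la\ne0}\left(1+\frac{y^2}{\la^2}\right).
$$
So $B_t$ has $O(y^\sigma)$ zeros in $[-y,y]$. Hence $B_t$ equals $e^{az}$ times an entire function of order at most $\sigma<1$, and $a=0$ because $B_t$ is of minimal exponential type. This contradicts the fact that $B_t$ has order $\rho$. $\quad\square$

\begin{rem}{\rm Theorem~\ref{thm:entropy} characterizes $F$, and the proof of Theorem~\ref{thm:prior} obtains it from a convex minimization over polynomials. We do not have a closed formula for $F$, or for the numbers $t$ and $m$ of Theorem~\ref{thm:growth}, in any concrete example.}
\end{rem}

\end{document}
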